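\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{Ends of the Bridge Graph and perfect sampling\\ for arbitrary couplings of a null recurrent Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a recurrent Markov chain is driven by i.i.d.\ random maps, the trajectories issued from a reference state at all times form a random forest, the Bridge Graph. In the null recurrent case, Baccelli, Haji-Mirsadeghi and Khaniha showed that its trees are one-ended if any two trajectories can meet. The present paper determines the ends for every coupling. Let $\sigma$ be the invariant measure, and let $w$ be the supremum of $\sigma(A)$ over the sets $A$ whose states can meet pairwise. All trees are one-ended if $w=\infty$, and all are two-ended if $w<\infty$. A state $x$ lies on a bi-infinite path with probability $\sigma(x)/w$, and every coalescence class has invariant mass $w$. The potential dynamics has a steady state if and only if $w=\infty$. The martingale behind these results also yields a perfect sampling algorithm for the taboo and potential point processes that requires no monotonicity. This answers a question of the same authors.
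\end{abstract}

\section{Introduction}

Let $X$ be an irreducible and recurrent Markov Chain on a countable set $\cS$. Fix a state $s^*$, and normalize the invariant measure $\sigma$ by $\sigma(s^*)=1$. The chain can be written as
\[
X_{t+1}=f_t(X_t),
\]
where $\{f_t\}_{t\in\Z}$ are i.i.d.\ random maps from $\cS$ to itself. The transition matrix prescribes the law of each $f_t(x)$. The joint law of these variables, called the \emph{coupling}, remains free. The edges $(t,x)\to(t+1,f_t(x))$ form the Doeblin Graph, which underlies Coupling from the Past \cite{PW}. The trajectories issued from the \emph{time axis} $\Z\times\{s^*\}$ form the Bridge Graph.

The positive recurrent case is well understood. The Bridge Graph has finitely many components, each with one bi-infinite path \cite{BHM}. The classes of states that eventually coalesce all have the same stationary mass. For finite state spaces, this goes back to Friedman's work on road coloring \cite{Fr}. For countable ones, it is due to Chemnitz, Engel and Olic\'on-M\'endez \cite{CEO}, who also compute the probability that a given state lies on one of the bi-infinite paths.

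The null recurrent case was taken up by Baccelli, Haji-Mirsadeghi and Khaniha \cite{BHK}. For aperiodic chains, they exclude bi-infinite paths when the Bridge Graph is connected, and more generally when any two trajectories meet with positive probability (Propositions 2.2 and 2.3 there; the numbering is that of the arXiv version). This is what makes their Potential Point Process a locally finite steady state of the Potential Dynamics. They also show by an example that some hypothesis is needed. Finally, they give a perfect sampler of this point process, and of the Taboo Point Process, for stochastically monotone chains with a least state. They ask whether perfect sampling is possible in general \cite[Section 7.1.1]{BHK}.

More recently, Baccelli and Khezeli \cite{BK} studied coalescing trajectories on unimodular graphs. For independent jumps, under balance and irreducibility conditions, they characterize one-endedness by the decay of a Green function and show that the number of trees is $1$ or $\infty$. They also prove that the trees are indistinguishable, in these models and in some with dependent jumps. In the present setting, the jumps made at a given time may depend on each other in any way, and new phenomena occur. There may be infinitely many two-ended trees, or any finite number of one-ended trees.

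The first aim of this paper is to remove all hypotheses on the coupling. One number $w\in[1,\infty]$, computed from $\sigma$ and from the list of pairs of states that can meet, is shown to decide the number of ends of every tree (Theorem \ref{main}). The hypotheses of \cite{BHK} correspond to the case where all pairs are on the list. The same number decides whether the Potential Dynamics has a steady state (Theorem \ref{dyn}). The second aim is to answer the question on perfect sampling (Theorems \ref{samp} and \ref{comp}).

The common tool is the invariant mass of the set of states at time $-n$ that lead to a given state at time $0$. This is a martingale, as in the theory of evolving sets \cite{MP}. In the positive recurrent case it is bounded, and its limit is the classical invariant random measure used in \cite{CEO}. In the null recurrent case it may tend to zero, and this turns out to happen exactly when the trees are one-ended.

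Section \ref{defs} gives the definitions and statements, and Section \ref{examples} illustrates them on random walks. The structure of the Bridge Graph is established in Section \ref{general} and applied to the measure-valued dynamics in Section \ref{dynamics}. Section \ref{sampling} deals with perfect sampling. The appendix contains the construction of an example.

\section{Main Definitions and Results}\label{defs}

Throughout the paper, the transition matrix $P=(p_{x,y})$ is irreducible and recurrent. It may be periodic. The \textbf{coupling} is the law $\mu$ of $f_0$. It is arbitrary, subject to $\PP(f_0(x)=y)=p_{x,y}$. For $s\le t$, put $f_{s,t}=f_{t-1}\circ\dots\circ f_s$, with $f_{t,t}$ the identity. The image of a measure $M$ by a map $f$ is denoted by $fM$.

The \textbf{Bridge Graph} $B_X$ has vertices $(t,f_{s,t}(s^*))$, $s\le t$, and an edge from each vertex $(t,x)$ to its parent $(t+1,f_t(x))$. A \textbf{bi-infinite path} is a sequence $(t,x_t)_{t\in\Z}$ of vertices of $B_X$ with $x_{t+1}=f_t(x_t)$. The components of $B_X$ are trees. Their number $\kappa$ is a.s.\ constant, by ergodicity of the time shift.

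Following \cite{BHK}, the \textbf{Potential Point Process} (Potential PP) and the \textbf{Taboo PP} are
\begin{align*}
\pi_t(x)&=\#\{s\le t: f_{s,t}(s^*)=x\},\\
\tau_t(x)&=\#\{s\le t: f_{s,t}(s^*)=x,\ f_{s,u}(s^*)\ne s^*\text{ for all }s<u\le t\}.
\end{align*}
Considering the last visit to $s^*$ shows that both have support $\{x:(t,x)\in B_X\}$. Let
\[
I_t=\{x\in\cS:\pi_t(x)=\infty\}.
\]
By Lemma \ref{paths} below, $I_t$ is the set of positions of the bi-infinite paths at time $t$.

\begin{definition}
The \textbf{coalescence class} of $x\in\cS$ is the random set
\[
K(x)=\{y\in\cS: f_{0,n}(y)=f_{0,n}(x)\text{ for some }n\ge0\}.
\]
Two states $x,y$ are \textbf{linked} if $\PP(y\in K(x))>0$. A set is linked if any two of its states are. The \textbf{coalescence mass} of the coupling is the deterministic number
\begin{equation}\label{w}
w=\sup\{\sigma(A):A\subset\cS\text{ is linked}\}\in[1,\infty].
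\end{equation}
\end{definition}

The main result is the following, where $1/\infty=0$.

\begin{theorem}\label{main}
For every irreducible recurrent chain and every coupling,
\begin{equation}\label{density}
\PP(x\in I_0)=\frac{\sigma(x)}{w},\qquad x\in\cS.
\end{equation}
Moreover, the following hold a.s.
\begin{enumerate}[label=(\roman*)]
\item If $w=\infty$, then $B_X$ has no bi-infinite path, and all its components are one-ended.
\item If $w<\infty$, then every component of $B_X$ contains exactly one bi-infinite path and is two-ended. The number of components is $\sigma(\cS)/w$.
\item In both cases, $\sigma(K(x))=w$ for all $x\in\cS$.
\end{enumerate}
\end{theorem}

Under either hypothesis of \cite{BHK}, the whole of $\cS$ is linked, so that $w=\sigma(\cS)=\infty$. For positive recurrent chains, $w$ is finite, and the results of \cite{BHM,CEO} recalled above are recovered. Part (iii) also shows that one-endedness can often be read from $\sigma$ alone.

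\begin{corollary}\label{partition}
Let $\sigma:\cS\to(0,\infty)$ have infinite total mass. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For every irreducible recurrent chain with invariant measure $\sigma$ and every coupling, all components of $B_X$ are a.s.\ one-ended.
\item There is no partition of $\cS$ into sets of equal finite $\sigma$-mass.
\end{enumerate}
In particular, (a) holds whenever $\sigma$ is unbounded.
\end{corollary}

Partitions into sets of equal mass play a similar role for finite chains in \cite{Lu}.

Consider now two dynamics on measures. The \textbf{Potential Dynamics} of \cite{BHK} is $H^P(M,f)=fM+\delta_{s^*}$. The \textbf{Free Dynamics} is $H^F(M,f)=fM$. A \textbf{steady state} of a dynamics $H$ is a random measure $M$, a.s.\ finite at every point, such that $H(M,f)$ has the law of $M$ when $f\sim\mu$ is independent of $M$.

\begin{theorem}\label{dyn}
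\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The Potential Dynamics has a steady state if and only if $w=\infty$. In that case $\pi_0$ is one.
\item The Free Dynamics has a nonzero steady state with finite mean at every point if and only if $w<\infty$. In that case $w\one_{I_0}$ is one. Its mean is $\sigma$, and it is the a.s.\ pointwise limit of $f_{-n,0}\sigma$.
\end{enumerate}
\end{theorem}

Thus $w=\infty$ is the exact range in which \cite[Theorem 2.9]{BHK} provides a locally finite steady state. The last two theorems concern perfect sampling. The Potential PP is regarded there as taking values in $\mathbb N\cup\{\infty\}$.

\begin{theorem}\label{samp}
For every irreducible recurrent chain, every coupling and every finite $A\subset\cS$, the algorithm of Section \ref{algo} stops a.s. It returns an exact sample of the restriction of $\tau_0$ to $A$, or of the restriction of $\pi_0$ to $A$, according to the version used.
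\end{theorem}

The algorithm draws random maps, possibly conditioned on one value, and computes preimages and their $\sigma$-masses. For $\pi_0$, it also uses the value of $w$. If every state has finitely many predecessors under $P$, it only handles finite sets and finitely many values of each map. In general, preimages may be infinite. The next theorem covers this case as well, though with no claim of efficiency.

\begin{theorem}\label{comp}
Let $\cS=\mathbb N$. Assume that a program computes the probabilities $\PP(f_0(x_1)=y_1,\dots,f_0(x_j)=y_j)$ to any required precision. Call a law \emph{samplable} if it is the output law of a Turing machine that uses fair coins and halts a.s.
\begin{enumerate}[label=(\roman*)]
\item The restriction of $\tau_0$ to any finite set is samplable.
\item The same is true of $\pi_0$ if and only if $1/w$ is a computable real number. In particular, it is true whenever $\pi_0$ is locally finite.
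\end{enumerate}
\end{theorem}

\section{Bridge Graphs of Random Walks}\label{examples}

For a recurrent random walk on $\Z$, the measure $\sigma$ is the counting measure. So $w$ is an integer or is infinite. All values occur.

\begin{example}\label{round}
If $f_t$ is the translation by a uniform element of $\{-1,0,1\}$, then $w=1$. This is the example with bi-infinite paths given in \cite{BHK}. For $k\ge2$, let $\xi,\xi'$ be independent and uniform on $\{0,\dots,k-1\}$, and put
\[
f(x)=k\lfloor (x+\xi)/k\rfloor-\xi+\xi'.
\]
The chain is a symmetric random walk with bounded steps. The map $f$ is nondecreasing and commutes with translation by $k$, so states at distance $k$ or more are not linked. It is constant on $\{0,\dots,k-1\}$ when $\xi=0$. Hence $w=k$. By Theorem \ref{main}, every trajectory merges with a bi-infinite path, and these paths have density $1/k$.
\end{example}

\begin{example}
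Give the edges of $\Z$ or $\Z^2$ i.i.d.\ conductances, uniform on $[1,2]$. The associated walk is null recurrent, and $\sigma(x)$ is proportional to the total conductance at $x$. Sets of finite mass are therefore finite. For disjoint nonempty finite sets $A,A'$, the equality $\sigma(A)=\sigma(A')$ is a linear equation in the conductances. An edge leaving $A\cup A'$ has coefficient $\pm1$ in it, so the equality has probability zero. By Corollary \ref{partition}, for almost every environment, \emph{every} coupling has one-ended trees, including couplings chosen as a function of the environment.
\end{example}

Unlike the number of ends, the number of trees is not determined by $\sigma$ and the linked pairs. The following is proved in the appendix.

\begin{proposition}\label{ktrees}
For each integer $k\ge1$, there is an aperiodic null recurrent random walk on $\Z$, with a coupling under which all pairs of states are linked, such that $B_X$ consists of exactly $k$ one-ended trees.
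\end{proposition}

The product of this example with an independent copy of the translation coupling is a recurrent walk on $\Z^2$ with $w=\kappa=\infty$. So, for null recurrent chains, the possibilities are exactly these: $k$ one-ended trees with $1\le k\le\infty$, or infinitely many two-ended trees.

\section{The Bridge Graph of a General Recurrent Markov Chain}\label{general}

Two classical facts are used. First, $\sigma(x)$ is the mean number of visits to $x$ during an excursion from $s^*$. Second,
\begin{equation}\label{excessive}
\text{every $m:\cS\to[0,\infty)$ with $mP\le m$ is a multiple of $\sigma$.}
\end{equation}
Indeed, $m/\sigma$ is nonnegative and superharmonic for the time-reversed chain, which is recurrent.

Let $\F_n$ be the $\sigma$-field generated by $f_{-1},\dots,f_{-n}$, and $\F^+$ the one generated by $(f_t)_{t\ge0}$. Define the preimages $D_n(x)=f_{-n,0}^{-1}(x)$ and their taboo versions
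\[
C_0(x)=\{x\},\qquad C_n^\circ(x)=C_n(x)\setminus\{s^*\},\qquad C_{n+1}(x)=f_{-n-1}^{-1}(C_n^\circ(x)).
\]
Then
\[
\pi_0(x)=\sum_{n\ge0}\one\{s^*\in D_n(x)\},\qquad \tau_0(x)=\sum_{n\ge0}\one\{s^*\in C_n(x)\}.
\]
The first classical fact gives the formula of \cite[Theorem 2.7]{BHK}:
\begin{equation}\label{mean}
\EE\tau_0(x)=\sum_{n\ge0}\PP(s^*\in C_n(x))=\sigma(x).
\end{equation}

\subsection{Bi-infinite Paths and Conserved Measures}

That bi-infinite paths do not merge is deduced in \cite{BHK} from the classification theorem of \cite{EFT}. The direct argument below also gives their intensity up to a constant.

\begin{lemma}\label{paths}
Almost surely, for all $t$, the set $I_t$ consists of the $x$ such that $(t,x)$ is on a bi-infinite path, and $f_t$ is a bijection from $I_t$ onto $I_{t+1}$. There is a constant $\rho\in[0,1/w]$ such that $\PP(x\in I_0)=\rho\,\sigma(x)$ for all $x$.
\end{lemma}

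\begin{proof}
The number of children of $(1,y)$ in $B_X$ is at most $\tau_0(f_0^{-1}(y))$. Since $\tau_0$ is independent of $f_0$, this bound has mean $\sigma P(y)=\sigma(y)$. So $B_X$ is locally finite. By K\"onig's lemma, a vertex with $\pi_t(x)=\infty$ is on a bi-infinite path. Conversely, each vertex of a bi-infinite path is reached from the time axis, so $\pi$ is infinite along the path. This proves the first claim, and it follows that $f_t(I_t)=I_{t+1}$.

Put $m(x)=\PP(x\in I_0)$. By \eqref{mean}, $m\le\sigma$. Since $I_0$ is independent of $f_0$,
\begin{equation}\label{inj}
mP(y)=\EE\,|I_0\cap f_0^{-1}(y)|\ \ge\ \PP\big(I_0\cap f_0^{-1}(y)\neq\emptyset\big)=m(y).
\end{equation}
Applying \eqref{excessive} to $\sigma-m$ gives $m=\rho\sigma$ for some $\rho\ge0$. So equality holds in \eqref{inj}, which means that $f_0$ is a.s.\ injective on $I_0$.

Let $x\ne y$ be linked. By injectivity, and since $I_0$ is independent of $\F^+$,
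\[
0=\PP(x,y\in I_0,\ y\in K(x))=\PP(x,y\in I_0)\,\PP(y\in K(x)).
\]
Hence $|I_0\cap A|\le1$ a.s.\ for each linked set $A$. Taking expectations gives $\rho\,\sigma(A)\le1$.
\end{proof}

The opposite bound on $\rho$ requires a way to produce bi-infinite paths. The next lemma provides one. Its point is that conserved mass cannot arrive from infinity without passing through $s^*$.

\begin{lemma}\label{conserved}
Let $(M_t)_{t\in\Z}$ be random measures on $\cS$ such that $M_{t+1}\ge f_tM_t$ and $M_t$ is independent of $(f_u)_{u\ge t}$. Assume that $m(x)=\EE M_t(x)$ is finite and does not depend on $t$. Then a.s., for all $t$, $M_{t+1}=f_tM_t$ and $M_t$ is carried by $I_t$.
\end{lemma}

\begin{proof}
Taking expectations gives $m\ge mP$. By \eqref{excessive}, $m=c\sigma$ with $c=m(s^*)$. So $m=mP$, and $M_{t+1}=f_tM_t$ a.s. It follows that
\[
M_{-n}(C_n(x))=M_{-n}(s^*)\one\{s^*\in C_n(x)\}+M_{-n-1}(C_{n+1}(x)).
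\]
Iterating from $n=0$,
\[
M_0(x)\ge\sum_{n\ge0}M_{-n}(s^*)\one\{s^*\in C_n(x)\}.
\]
The two factors in each term are independent. By \eqref{mean}, both sides have mean $c\sigma(x)$, so they are a.s.\ equal. In particular, $M_0(x)>0$ implies $\tau_0(x)>0$. The same holds at all times, so every vertex of positive mass belongs to $B_X$. Since $M_{t+1}=f_tM_t$, such a vertex has a child of positive mass. Choosing such children repeatedly gives a bi-infinite path of $B_X$ through the vertex.
\end{proof}

\subsection{The Preimage Martingale}

Since $\sigma P=\sigma$,
\begin{equation}\label{pre}
\EE\,\sigma(f_0^{-1}(C))=\sigma(C)\qquad\text{for every }C\subset\cS.
\end{equation}
Therefore
\[
W_n(x)=\sigma(D_n(x))=(f_{-n,0}\sigma)(x)
\]
is a nonnegative $(\F_n)$-martingale with mean $\sigma(x)$. Let $W_\infty(x)$ be its a.s.\ limit. Since there are countably many pairs of states, $D_n(x)$ is a.s.\ a linked set. So
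\begin{equation}\label{bound}
W_n(x)\le w\qquad\text{a.s.}
\end{equation}

\begin{proposition}\label{mart}
One has $\rho=1/w$. If $w<\infty$, then $W_\infty=w\one_{I_0}$ a.s. If $w=\infty$, then $W_\infty=0$ a.s.
\end{proposition}

\begin{proof}
Suppose first that $\rho>0$. By Lemma \ref{paths}, $\one_{I_0}(x)=|I_{-n}\cap D_n(x)|$. The set $I_{-n}$ is independent of $\F_n$, so
\[
\PP(x\in I_0\mid\F_n)=\rho\,W_n(x).
\]
As $I_0$ is a function of $(f_t)_{t<0}$, L\'evy's zero-one law gives $\one_{I_0}=\rho W_\infty$. So $W_\infty(x)=1/\rho$ with positive probability, and \eqref{bound} gives $1/\rho\le w$. With Lemma \ref{paths}, this shows that $w=1/\rho<\infty$.

Suppose now that $\rho=0$, so that $I_0$ is a.s.\ empty. Put $M_t(x)=\lim_n(f_{t-n,t}\sigma)(x)$. By Fatou's lemma, $\EE M_t\le\sigma$ and $M_{t+1}\ge f_tM_t$. Lemma \ref{conserved} applies and gives $W_\infty=M_0=0$. A martingale with positive mean and limit zero is not bounded by a constant. By \eqref{bound}, $w=\infty$.
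\end{proof}

\begin{remark}
Let $w'\le w$ be the supremum of $\sigma(A)$ over the finite sets $A$ that merge into a single point with positive probability. The bound \eqref{bound} holds with $w'$, so the proof shows that $w'=w$. Pairwise and simultaneous meeting thus lead to the same number.
\end{remark}

\subsection{All Components Are Alike}

It remains to exclude the coexistence of one-ended and two-ended trees. This follows from their indistinguishability in the sense of \cite{LS}. The plan of reducing that property to the future trajectory of a single vertex is the one of \cite{BK}. Here the reduction is short, because time is ordered.

Work on the canonical space of the maps, with the shift $\theta$ given by $f_t\circ\theta=f_{t+1}$. Write $s\sim t$ if $(s,s^*)$ and $(t,s^*)$ are in the same component, that is, if their trajectories merge. By recurrence, all classes of $\sim$ are unbounded above. They are also unbounded below. To see this, let each integer send unit mass to the least element of its class, if there is one. By stationarity, the mean mass received by $0$ equals the mean mass it sends, which is at most one. A least element would receive infinite mass, so a.s.\ there is none.

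Let $0<T_1<T_2<\cdots$ be the positive elements of the class of $0$, and put $\Theta=\theta^{T_1}$. Then $\Theta^m=\theta^{T_m}$.

\begin{proposition}\label{erg}
The map $\Theta$ preserves $\PP$ and is ergodic.
\end{proposition}

\begin{proof}
Let $-T'$ be the largest negative element of the class of $0$. For each $j\geq 1$, the shift $\theta^j$ maps $\{T_1=j\}$ onto $\{T'=j\}$. Both families of events partition the space up to null sets, so $\Theta$ preserves $\PP$.

Let $E$ be a $\Theta$-invariant event and let $\varepsilon>0$. Choose $m$ and an event $E'$, depending only on $(f_t)_{t\ge-m}$, with $\PP(E\triangle E')<\varepsilon$. Then $\PP(E\triangle\Theta^{-m}E')<\varepsilon$. The variable $T_m$ is $\F^+$-measurable and at least $m$, so $\Theta^{-m}E'\in\F^+$. As $\varepsilon$ is arbitrary, $E$ coincides a.s.\ with an event $E^+\in\F^+$.

Let $R_j\ge j$ be the time of the $j$-th return to $s^*$ of the trajectory from $(0,s^*)$. It is one of the $T_m$, so $\one_{E^+}=\one_{E^+}\circ\theta^{R_j}$ a.s. The event $\{R_j=r\}$ depends only on $f_0,\dots,f_{r-1}$. Hence $(f_{R_j+t})_{t\ge0}$ is independent of $(f_0,\dots,f_{j-1})$, and so is $E^+$. This holds for all $j$, so $E^+$ is independent of itself and has probability $0$ or $1$.
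\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Equation \eqref{density} follows from Lemma \ref{paths} and Proposition \ref{mart}.

Each vertex has a single outgoing edge. So a self-avoiding ray that has once moved backward in time keeps doing so. Moreover, all forward rays in a component merge. The number of ends of a component is therefore one plus the number of its bi-infinite paths. By the injectivity in Lemma \ref{paths}, a component contains at most one such path.

If $w=\infty$, all the sets $I_t$ are empty, which gives (i). Let $w<\infty$. The event that the component of $(0,s^*)$ contains a bi-infinite path is $\Theta$-invariant, and its probability is at least $1/w$. By Proposition \ref{erg}, its probability is one. By stationarity, this applies to all the components, which gives the first part of (ii).

For (iii), note that the trajectory from any $(0,x)$ hits the time axis, and so joins a component of $B_X$. The states occupied by this component at time $0$ belong to $K(x)$. Conversely, every component has vertices at time $0$, as the classes of $\sim$ are unbounded below. So the coalescence classes correspond bijectively to the components. The set $K(x)$ is $\F^+$-measurable, while $I_0$ and $\tau_0$ are independent of $\F^+$.

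If $w<\infty$, then $|I_0\cap K(x)|=1$ a.s., so
\[
1=\EE\big[\,|I_0\cap K(x)|\ \big|\ \F^+\big]=\sigma(K(x))/w.
\]
Summing over the classes gives $\kappa=\sigma(\cS)/w$, which completes (ii).

Let $w=\infty$. The component joined by $(0,x)$ contains $(t,s^*)$ for infinitely many $t<0$, so $\pi_0(K(x))=\infty$. The measure $\pi_0$ is finite at each point and has the same support as $\tau_0$. Hence $\tau_0(K(x))=\infty$ a.s., and
\[
\sigma(K(x))=\EE[\tau_0(K(x))\mid\F^+]=\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{partition}]
If (a) fails, then some coupling has $w<\infty$, and its coalescence classes contradict (b). Conversely, let $\cS$ be partitioned into sets of mass $c<\infty$. There are infinitely many of them, so they can be written $\cS_i$, $i\in\Z$. Draw $\xi$ uniformly from $\{-1,0,1\}$. For each $i$, let $f$ send all of $\cS_i$ to a point of $\cS_{i+\xi}$ chosen with law $\sigma(\cdot)/c$. This chain is irreducible and recurrent, and it leaves $\sigma$ invariant. Its linked sets are the subsets of the $\cS_i$. So $w<\infty$, and (a) fails.
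\end{proof}

\section{Steady States of $H^P$ and $H^F$}\label{dynamics}

Let $\pi_t^{(n)}$ and $\tau_t^{(n)}$ be defined like $\pi_t$ and $\tau_t$, but counting only the starting times $s\ge t-n$.

\begin{proof}[Proof of Theorem \ref{dyn}]
(i) By definition, $\pi_1=f_0\pi_0+\delta_{s^*}$, and $\pi_0$ is independent of $f_0$. If $w=\infty$, then $\pi_0$ is finite at each point, so it is a steady state. Conversely, let $M$ be a steady state, taken independent of the maps. Running the dynamics from time $-n-1$ to time $0$ shows that $M$ has the law of $f_{-n-1,0}M+\pi_0^{(n)}$. So, for every $a<\infty$,
\[
\PP(M(s^*)>a)\ge\lim_n\PP(\pi_0^{(n)}(s^*)>a)\ge\PP(s^*\in I_0)=1/w.
\]
Letting $a\to\infty$ gives $w=\infty$.

(ii) Let $w<\infty$. Since $f_0$ is a bijection from $I_0$ onto $I_1$, the measure $w\one_{I_0}$ is a steady state. Its mean is given by \eqref{density}, and the convergence by Proposition \ref{mart}. Conversely, consider a nonzero steady state with finite mean and law $\nu$. The Markov chain $(M_t,f_t)$, with $M_{t+1}=f_tM_t$, has invariant law $\nu\otimes\mu$. Its stationary version indexed by $\Z$ satisfies the assumptions of Lemma \ref{conserved}. So $I_0$ is nonempty with positive probability, and $w<\infty$.
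\end{proof}

\section{Perfect Sampling of the Taboo and Potential PPs}\label{sampling}

Without monotonicity, it is not enough to read the maps backward until the answer is certain. Consider the renewal chain with $s^*=0$, $p_{0,j}>0$ for all $j\ge0$, and $p_{j,j-1}=1$ for $j\ge1$. Then $\tau_0(1)=\#\{n\ge1:f_{-n}(0)=n\}$, and no finite family of maps ever determines this number. The algorithm below therefore stops at a randomized time. To compensate, it biases the maps when it goes on.

Deciding by a change of measure that nothing more will happen is an idea used by Ensor and Glynn \cite{EG} for the maximum of a random walk. Drawing a map conditionally on a step of the reversed chain comes from Fill's algorithm \cite{FMMR}.

\subsection{A Backward Algorithm with Randomized Stopping}\label{algo}

Let $Z$ be the random vector to be sampled. The algorithm uses an estimate $Z_n$ and two nonnegative numbers $U_n,V_n$, all $\F_n$-measurable. They should satisfy $U_0=1$ and the following conditions.
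\begin{enumerate}[label=(C\arabic*)]
\item $\EE[U_{n+1}\mid\F_n]=V_n$ for $n\ge0$.
\item For $n\ge1$, $V_n\le U_n$, and $U_n\ge1$ on the event $\{Z_n\ne Z_{n-1}\}$.
\item $V_n\to0$ in probability, and a.s.\ $Z_n=Z$ for all large $n$.
\end{enumerate}

\noindent\textbf{Algorithm.} Start with $n=0$.
\begin{enumerate}
\item With probability $(1\wedge V_n)/(1\wedge U_n)$, go to Step 2. Otherwise return $Z_n$.
\item If $V_n\ge1$, propose $f_{-n-1}$ with law $\mu$, and accept it with probability $1\wedge U_{n+1}$. If $V_n<1$, propose $f_{-n-1}$ with density $U_{n+1}/V_n$ with respect to $\mu$, and accept it with probability $1\wedge U_{n+1}^{-1}$.
\item If the map is rejected, return $Z_n$. Otherwise increase $n$ by one and go to Step 1.
\end{enumerate}

Let $N$ be the number of accepted maps. Probabilities and expectations for the algorithm are denoted by $\widetilde\PP$ and $\widetilde\EE$, while $\PP$ and $\EE$ still refer to i.i.d.\ maps.

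\begin{lemma}\label{exact}
Under (C1)--(C3), $\widetilde\PP(N\ge n)=\EE[1\wedge U_n]\to0$, and the output $Z_N$ has the law of $Z$.
\end{lemma}

\begin{proof}
In both cases of Step 2, the subprobability law of an accepted map has density $(1\wedge U_{n+1})/(1\wedge V_n)$ with respect to $\mu$. Also, $U_{n+1}=0$ a.s.\ on $\{V_n=0\}$, by (C1). Multiplying by the probability in Step 1 and using induction gives
\begin{equation}\label{tilt}
\widetilde\EE[G\,;\,N\ge n]=\EE[G\,(1\wedge U_n)]
\end{equation}
for every bounded measurable function $G$ of $f_{-1},\dots,f_{-n}$. By Jensen's inequality and (C3), $\EE[1\wedge U_{n+1}]\le\EE[1\wedge V_n]\to0$. So $N$ is a.s.\ finite.

Let $\varphi$ be bounded, and put $\Delta_j=\varphi(Z_j)-\varphi(Z_{j-1})$. By (C2), $\Delta_j(1\wedge U_j)=\Delta_j$. So \eqref{tilt} gives
\[
\widetilde\EE\varphi(Z_{N\wedge n})=\varphi(Z_0)+\sum_{j=1}^n\widetilde\EE[\Delta_j\,;\,N\ge j]=\varphi(Z_0)+\sum_{j=1}^n\EE\Delta_j=\EE\varphi(Z_n).
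\]
Letting $n\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{samp}]
By Lemma \ref{exact}, it suffices to exhibit $Z_n$, $V_n$ and, for $n\ge1$, $U_n$.

\emph{The Taboo PP.} Take
\[
Z_n=\tau_0^{(n)}|_A,\qquad U_n=\sum_{x\in A}\sigma(C_n(x)),\qquad V_n=\sum_{x\in A}\sigma(C^\circ_n(x)).
\]
Condition (C1) is \eqref{pre}. Since $\sigma(s^*)=1$, one has $U_n-V_n=\tau_0^{(n)}(A)-\tau_0^{(n-1)}(A)$, which gives (C2). These two identities show that $\EE V_n=\sigma(A)-\EE\tau_0^{(n)}(A)$. So (C3) follows from \eqref{mean}.

\emph{The Potential PP when $w=\infty$.} Take
\[
Z_n=\pi_0^{(n)}|_A,\qquad U_n=V_n=\sum_{x\in A}W_n(x).
\]
Condition (C1) is again \eqref{pre}. If $Z_n\ne Z_{n-1}$, then $s^*\in D_n(x)$ for some $x\in A$, so $U_n\ge1$. Condition (C3) follows from Proposition \ref{mart} and the finiteness of $\pi_0$.

In these two cases, the biased proposal is explicit. One has $V_n=\sigma(C)$ and $U_{n+1}=\sigma(f_{-n-1}^{-1}(C))$, where $C$ is the disjoint union over $x\in A$ of the sets $C_n^\circ(x)$, respectively $D_n(x)$. Choose $(y,z)\in\cS\times C$ with probability $\sigma(y)p_{y,z}/\sigma(C)$, and draw $f$ from $\mu$ conditioned on $f(y)=z$. The density of $f$ is then $\sum_y\sigma(y)\one\{f(y)\in C\}/\sigma(C)$, as required.

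\emph{The Potential PP when $w<\infty$.} Let $J_n=\{x\in A:W_n(x)>w/2\}$. Put $Z_n(x)=\infty$ for $x\in J_n$, and $Z_n(x)=\pi_0^{(n)}(x)$ for $x\in A\setminus J_n$. For $J\subset A$, define
\[
\Phi_n(J)=2\sum_{x\in A\setminus J}W_n(x)+2\sum_{x\in J}(w-W_n(x)).
\]
All terms are nonnegative by \eqref{bound}. Take $U_n=\Phi_n(J_{n-1})$ and $V_n=\Phi_n(J_n)=\min_J\Phi_n(J)$. Condition (C1) holds because each $\Phi_n(J)$ is a martingale. If $J_n\ne J_{n-1}$, then one term of $U_n$ is at least $w\ge1$. If $J_n=J_{n-1}$ and $Z_n\neq Z_{n-1}$, then $s^*\in D_n(x)$ for some $x\in A\setminus J_{n-1}$, so $U_n\ge2$. This gives (C2). Condition (C3) follows from $W_n\to w\one_{I_0}$. Since $U_{n+1}\le2w|A|$, the biased proposal can be drawn from $\mu$ by rejection.
\end{proof}

\begin{remark}
For the Taboo PP, the proof gives $\widetilde\PP(N>n)\le\sigma(A)-\EE\tau_0^{(n)}(A)$. This is the mean number of visits to $A$ that an excursion from $s^*$ makes after time $n$. The bound does not depend on the coupling.
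\end{remark}

\subsection{Sampling with Finitely Many Operations}

\begin{proof}[Proof of Theorem \ref{comp}]
A law on a countable set is samplable if and only if its atoms are uniformly computable. In one direction, a uniform variable is generated bit by bit and compared with the partial sums of the atoms. In the other, running the machine on all finite strings of coins approximates from below both the probability of an output and that of its complement.

Call an event \emph{effective} if, up to null sets, both it and its complement are unions of computably enumerable families of events that fix finitely many values $f_t(y)$. Its probability can then be approximated from both sides, so it is computable. The events used below that concern finitely many trajectories during a finite time are effective, uniformly in their parameters. By recurrence, so is the event that the trajectory from $(0,y)$ visits $z\ne y$ before returning to $y$. Let $q(y,z)$ be its probability. The number of visits to $x\ne s^*$ in an excursion from $s^*$, when positive, is geometric with parameter $q(x,s^*)$. Hence $\sigma(x)=q(s^*,x)/q(x,s^*)$ is computable.

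It is now enough to approximate the desired vector by vectors with computable laws, with a computable bound on the probability of error that can be made arbitrarily small.

(i) Use $\tau_0^{(m)}|_A$. The probability of error is at most $\sigma(A)-\EE\tau_0^{(m)}(A)$, which is computable and tends to zero.

(ii) If $\pi_0(s^*)$ is samplable, then $\PP(\pi_0(s^*)=\infty)=1/w$ is computable. Conversely, assume that $1/w$ is computable. For $x\in A$, put
\[
Y_n=\tau_{-n}(D_n(x)),\qquad Y_{n,m}=\tau^{(m)}_{-n}(D_n(x)),\qquad \delta_{n,m}=\sigma(x)-\EE Y_{n,m}.
\]
By \eqref{mean} and \eqref{pre}, $\EE Y_n=\sigma(x)$. So $\PP(Y_n\ne Y_{n,m})\le\delta_{n,m}$, and $\delta_{n,m}\to0$ as $m\to\infty$. The event $\{Y_n>0\}$ says that $f_{s,0}(s^*)=x$ for some $s\le-n$. It decreases to $\{x\in I_0\}$.

Estimate $\pi_0(x)$ by $\infty$ if $Y_{n,m}>0$, and by $\pi_0^{(n)}(x)$ otherwise. These estimates depend on finitely many trajectories during a finite time. An error requires either $Y_n\ne Y_{n,m}$, or $Y_n>0$ and $x\notin I_0$. By \eqref{density}, its probability is at most
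\[
2\delta_{n,m}+\PP(Y_{n,m}>0)-\sigma(x)/w.
\]
This bound is computable. It tends to zero when $m\to\infty$ and then $n\to\infty$. Summing over $x\in A$ and searching through the pairs $(n,m)$ completes the proof.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{ktrees}}

Let $L_0=1$ and $L_j=k2^jL_{j-1}$ for $j\ge1$. A \emph{$j$-block} is an interval $[aL_j,(a+1)L_j)$ with $a\in\Z$. For $j\ge1$, put
\[
g_j(x)=L_j\lfloor x/L_j\rfloor+L_j\big(\lfloor x/L_{j-1}\rfloor\bmod k\big).
\]
This map commutes with translation by $L_j$. It is constant on each $(j-1)$-block and takes $k$ values on each $j$-block. Also, $-L_j<g_j(x)-x\le(k-1)L_j$. A random map of \emph{level} $j\ge1$ is
\[
f(x)=g_j(x+\xi)-\xi-\big(g_j(\xi')-\xi'\big),
\]
where $\xi,\xi'$ are independent and uniform on $\{0,\dots,L_j-1\}$. A map of level $0$ is the translation by a uniform element of $\{-1,0,1\}$. The coupling chooses level $j\ge0$ with probability proportional to $L_j^{-3}$.

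At level $j\ge1$, the step $f(x)-x$ is the difference of two independent copies of $g_j(\xi)-\xi$, and its size is at most $kL_j$. So the chain is an irreducible aperiodic symmetric random walk with finite variance, and it is null recurrent. For large $j$, two given states shifted by $\xi$ lie in one $(j-1)$-block with positive probability. So all pairs are linked, $w=\infty$, and all trees are one-ended. It remains to count the coalescence classes.

\emph{There are at most $k$ classes.} Follow the images of a finite set $A$ from time $0$, conditionally on the sequence of levels, which is a.s.\ unbounded. Call a map a \emph{record} if its level is positive and exceeds all earlier levels. Before the first record, $A$ is only translated. After a record of level $i$, all differences between points are multiples of $L_i$. They do not change until the next record, because maps of level at most $i$ commute with translation by $L_i$. A record of level $i$ increases the diameter by at most $kL_i$. So, just before a record of level $j$, the diameter is at most $\operatorname{diam}A+2kL_{j-1}=o(L_j)$. With probability tending to one as $j\to\infty$, the set shifted by $\xi$ then lies in one $j$-block, and its image has at most $k$ points. Hence $A$ a.s.\ meets at most $k$ classes, and $\kappa\le k$.

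\emph{There are at least $k$ classes.} Consider a $k$-term arithmetic progression of step $L_{i-1}$. Maps of level less than $i$ translate it. The first map of level at least $i$ has level exactly $i$ with probability at least $1-\sum_{l>i}(L_i/L_l)^3\ge1-2^{-i}$. Given this, the shifted progression lies in one $i$-block with probability at least $1-kL_{i-1}/L_i=1-2^{-i}$. In that case $\lfloor x/L_{i-1}\rfloor$ takes all residues modulo $k$ on it, so its image is a $k$-term progression of step $L_i$. Applying this for $i=1,2,\dots$ shows that the trajectories from $0,\dots,k-1$ remain distinct forever with probability at least $\prod_{i\ge1}(1-2^{-i})^2>0$. Since $\kappa$ is a.s.\ constant, $\kappa=k$. \qed

\end{document}
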